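# Exact Averaging in Optimal Time on Time-Varying Broadcast Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Each of $n$ nodes holds a vector of dimension $d$. The nodes broadcast over a directed graph that changes arbitrarily, and no node learns who heard it. The only guarantee is that the union of any $B$ consecutive graphs is strongly connected. Liang, Song and Yuan showed that the average can be approximated with messages and memory of size $O(d+n)$, but their protocol can take time exponential in $n$. To our knowledge, every protocol with these resources had a bound at least quadratic in $n$, even on undirected time-varying graphs.

With the same resources, we compute the average **exactly in $(n-1)B$ rounds**. No protocol can save even one round in the worst case, whatever its message size and memory. A modular version uses words of logarithmic length. On $k$-connected networks, with $k$ times more memory, it attains the optimal time $B\lceil (n-1)/k\rceil$. As a consequence, we obtain algorithms with minimax-optimal round complexity for smooth nonconvex, stochastic, convex and strongly convex optimization on these networks.

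## 1. Introduction

### 1.1 Model

There are $n\ge2$ nodes, each knowing $n$ and its own index. In round $t=1,2,\dots$ each node broadcasts one message, which reaches its out-neighbors in a digraph $G_t$ with self-loops. There are no acknowledgments, and out-degrees are unknown. As in gossip protocols, a node reads incoming messages one at a time and need not store them.

For $1\le k\le n-1$, a digraph is *strongly $k$-connected* if it remains strongly connected after the deletion of any set of fewer than $k$ nodes. Let $\mathcal G(n,B,k)$ be the class of sequences in which the union of any $B$ consecutive graphs is strongly $k$-connected. The case $k=1$ is the time-varying broadcast network of [1]. Put

$$R=B\left\lceil \frac{n-1}{k}\right\rceil .$$

*Window* $\tau$ consists of rounds $(\tau-1)B+1,\dots,\tau B$. The nodes know $k$ and $B$. Section 3.4 removes the need to know $B$.

In the averaging problem, node $i$ holds a $d$-vector $x_i$, and every node must compute $\sum_i x_i$ (equivalently, the average). In the optimization problem, node $i$ has gradient access to $f_i$, and the nodes minimize $f=\frac1n\sum_i f_i$.

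### 1.2 Best previous results

The table lists worst-case bounds for averaging when $k=1$, with $\varepsilon$ the accuracy. Results published for $B=1$ are extended by repeating each message $B$ times.

| Method | Rounds | Message size | Memory per node |
|---|---|---|---|
| PULM [1] | $n^{O(nB)}\log\frac1\varepsilon$ | $d+n$ | $O(d+n)$ |
| Push-sum, needs out-degrees [2,3] | $n^{O(nB)}\log\frac1\varepsilon$ | $O(d)$ | $O(d)$ |
| Gossip, undirected graphs only [4] | $O(n^2B\log\frac1\varepsilon)$ | $O(d)$ | $O(d)$ |
| Flooding one input at a time [5] | $O(n^2B)$, exact | $O(d)$ | $O(d)$ |
| Flooding all inputs [5] | $(n-1)B$, exact | $nd$ | $nd$ |
| Random network coding [6,7] | $O(nB)$, exact | $d+n$ | $n(d+n)$ |
| Random sketches [8] | $O(nB)$ | $\tilde O(d/\varepsilon^2)$ | $\tilde O(d/\varepsilon^2)$ |
| **This paper** | $(n-1)B$, **exact** | $d+n$ | $O(d+n)$ |

The earlier exact linear-time methods deliver all $n$ inputs to every node. Haeupler and Médard [7] showed that a relay needs to store only one coded packet, but their decoding nodes keep all packets. In averaging, every node must decode.

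Linear-time averaging is known on static graphs [9,10]. Olshevsky and Tsitsiklis [11] proved an $\Omega(n^2)$ lower bound for smooth protocols whose state is a single number. The recent linear-time algorithm of Di Luna and Viglietta [12] for anonymous directed networks uses out-degrees and transmits entire histories.

The exponential time of PULM is not an artifact of its analysis. Take the static graph with edges $i+1\to i$ and $1\to i$, and equal weights. After $t$ rounds, the weight of $x_n$ at node 1 is at most the probability that the backward random walk from 1 has hit $n$. That probability is at most $t\,2^{-(n-2)}$, whereas the target weight is $1/n$.

For smooth nonconvex optimization, [1] reaches squared gradient norm $\varepsilon$ in $n^{O(nB)}\varepsilon^{-1}\log(1/\varepsilon)$ rounds. Known bounds for gradient tracking on time-varying digraphs are also exponential in $n$, although these methods use out-degrees [13,14]. Stochastic Push-Pull can lose its linear speedup on such networks [15]. Optimal or nearly optimal methods were known for time-varying networks with average-preserving mixing matrices [16,17] and for static row-stochastic networks [18].

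### 1.3 New results

Our protocols have a parameter $H$, an $n\times n$ matrix called the *key*. It does not depend on the inputs or the graphs, and each node stores only $n+1$ numbers derived from it. The key can be fixed at deployment or generated by the nodes (Section 3.4).

**Theorem 1 (exact averaging in optimal time).** For Lebesgue-almost every $H\in\mathbb R^{n\times n}$, the deterministic Protocol 1 has the following property. For every $B$, every sequence in $\mathcal G(n,B,1)$ and all inputs in $\mathbb R^d$, every node outputs exactly $\sum_i x_i$ after $(n-1)B$ rounds. Messages contain at most $d+n$ numbers, and each node stores $O(d+n)$ numbers.

The next theorem shows that this does not depend on infinite precision.

**Theorem 2 (short words, any connectivity).** Let $p$ be prime, let the inputs lie in $\mathbb F_p^d$, and fix a sequence in $\mathcal G(n,B,k)$. With probability at least $1-2n^3/p$, the randomized Protocol 2 gives every node $\sum_i x_i$ after $R$ rounds. It never outputs a wrong value. Messages contain at most $d+n$ field elements and the sender's index, and each node stores $O(k(d+n))$ words. Over $\mathbb R$, the protocol succeeds with probability one.

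For example, integer vectors with $w$-bit entries can be summed exactly, with failure probability $\delta$, using words of $O(w+\log(n/\delta))$ bits.

**Proposition 3 (optimality).** On some sequence in $\mathcal G(n,B,k)$, every averaging protocol needs at least $R$ rounds. This holds even with unlimited messages and memory and with advance knowledge of the graphs.

For optimization, we prove lower bounds for the standard class of *zero-respecting* algorithms. A coordinate becomes available to a node when it is nonzero in a gradient computed by that node, or when the node hears from a node to which it is available. Queries and outputs must be supported on available coordinates. This class includes all methods that start at $0$ and form linear combinations of gradients. It places no limit on messages, memory or knowledge of the graphs.

**Theorem 4 (complexity of optimization).** Let every $f_i$ be $L$-smooth. In the worst case over dimensions, objectives and sequences in $\mathcal G(n,B,k)$, the optimal number of rounds for zero-respecting algorithms is as follows.

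| | Assumptions | Goal at every node | Rounds |
|---|---|---|---|
| (a) | $f(0)-\inf f\le\Delta$ | $\lVert\nabla f(x)\rVert^2\le\varepsilon$ | $\Theta(RL\Delta/\varepsilon)$ |
| (b) | As in (a), with one independent unbiased gradient sample of variance at most $\sigma^2$ per node and round | $\mathbb E\lVert\nabla f(x)\rVert^2\le\varepsilon$ | $\Theta\big(\frac{L\Delta\sigma^2}{n\varepsilon^2}+\frac{RL\Delta}{\varepsilon}\big)$ |
| (c) | $f_i$ convex, $\lVert x^*\rVert\le D$ | $f(x)-f(x^*)\le\varepsilon$ | $\Theta(R\sqrt{LD^2/\varepsilon})$ |
| (d) | $f_i$ $\mu$-strongly convex, $\kappa=L/\mu\ge2$ | $\lVert x-x^*\rVert^2\le\varepsilon\lVert x^*\rVert^2$ | $\Theta(R\sqrt\kappa\log\frac1\varepsilon)$ |

Here $x^*$ minimizes $f$, and $\varepsilon$ is at most a small absolute constant times $L\Delta$, $L\Delta$, $LD^2$ and $1$, respectively. All implied constants are absolute. The upper bounds use no out-degrees, messages of size $O(d+n)$ and memory $O(k(d+n))$.

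In the setting of [1], the optimal complexity is therefore $\Theta(nBL\Delta/\varepsilon)$, and it is attained with the resources of [1]. Knowing out-degrees cannot improve it. Part (b) gives linear speedup with no assumption on data heterogeneity.

Theorems 1 and 2 are the main contribution. Proposition 3 is elementary, and Theorem 4 combines the new protocols with standard optimization arguments.

### 1.4 The idea and its sources

Each node holds one equation of a linear system whose last unknown is the desired sum. In each window, all nodes eliminate one unknown using the equations they happen to hear, and then discard their old equations. Different nodes use different pivots, so an equation could collapse to $0=0$. We prove that, for a generic key, this never happens on any admissible graph sequence.

Packets with coefficient headers come from network coding [6,7] and are also used in [1]. On a fixed path, elimination against a neighbor is the classical recursion for generalized divided differences, or E-algorithm [19]. Lemma 6 adapts the rubber-band argument of [20,21]. The symmetry between kernels in Lemma 7 is in the spirit of [22]. The lower bounds use the splitting technique of [23,24,25].

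## 2. Proof of Theorem 1

### 2.1 Packets are equations

Work over any field, and treat the inputs as row vectors. An $n\times n$ matrix $H$ is a *key* if it is invertible and the last row $(c_1,\dots,c_n)$ of $H^{-1}$ has no zero entry. Almost every real matrix is a key.

Node $i$ stores $c_i$ and the $i$-th row $h_i$ of $H$. Its initial *packet* is

$$s_i=(h_i,z_i),\qquad z_i=x_i/c_i .$$

The two parts of a packet are its *header* and its *payload*.

**Lemma 5.** If a linear combination of the initial packets has header $(0,\dots,0,\alpha)$ and payload $z$, then $z=\alpha\sum_i x_i$.

*Proof.* Let $Z$ have rows $z_i$, and put $Y=H^{-1}Z$. Every initial packet $(h,z)$ satisfies $hY=z$, and hence so does every linear combination of them. The last row of $Y$ is $\sum_i c_iz_i=\sum_i x_i$. ∎

### 2.2 The protocol

Let $A_t$ be the row-stochastic matrix in which each node gives equal weight to its in-neighbors in $G_t$, including itself. Let $\bar A_\tau$ be the mean of the matrices $A_t$ over window $\tau$.

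**Protocol 1.** In each window $\tau=1,\dots,n-1$, node $i$ does the following.

1. Divide $s_i$ by its first header entry.
2. Broadcast $s_i$ in every round of the window, and accumulate $\bar s_i=\sum_j(\bar A_\tau)_{ij}s_j$ from the messages received.
3. Replace $s_i$ by $s_i-\bar s_i$. Its first header entry is now zero; delete that entry.

At the end, the packet is $(\alpha_i,z_i)$ with $\alpha_i$ a scalar. Output $z_i/\alpha_i$.

The protocol uses only in-degrees and stores a constant number of packets. By Lemma 5, it is correct provided that it never divides by zero. Whether it does so depends only on the headers.

### 2.3 There is no division by zero

Fix $B$ and a sequence in $\mathcal G(n,B,1)$, and put $\Lambda_\tau=I-\bar A_\tau$. The matrix $\bar A_\tau$ is stochastic and irreducible. By the Perron–Frobenius theorem, $\Lambda_\tau$ has rank $n-1$ and a positive left null vector $\pi_\tau$. Hence

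$$\operatorname{im}\Lambda_\tau=\{v:\pi_\tau^\top v=0\}.\tag{1}$$

Stack the current headers in a matrix $[u\ V]$, where $u$ is the first column. Window $\tau$ replaces this matrix by $\Lambda_\tau\operatorname{diag}(u)^{-1}V$.

Let $\Omega_m\subseteq\mathbb R^{n\times m}$ be the set of header matrices with $m$ columns from which the rest of the protocol runs without dividing by zero. Thus $\Omega_1$ is the set of vectors with no zero entry, and for $1\le m\le n-1$,

$$\Omega_{m+1}=\{[u\ V]:u\in\Omega_1,\ \Lambda_{n-m}\operatorname{diag}(u)^{-1}V\in\Omega_m\}.$$

Each $\Omega_m$ is invariant under multiplying rows by nonzero scalars, because such scaling does not change $\operatorname{diag}(u)^{-1}V$.

We show by induction that $\Omega_m=\{\varphi_m\ne0\}$ for a nonzero polynomial $\varphi_m$. For $m=1$, take the product of the entries. Given $\varphi_m$ with $m\le n-1$, set

$$\varphi_{m+1}([u\ V])=\Big(\prod_i u_i\Big)^{1+\deg\varphi_m}\varphi_m\big(\Lambda_{n-m}\operatorname{diag}(u)^{-1}V\big).$$

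This is a polynomial, and $\Omega_{m+1}=\{\varphi_{m+1}\ne0\}$. It remains to find one point of $\Omega_{m+1}$.

The set $\Omega_m$ has full measure, so it contains a matrix $X$ whose $m\times m$ minors are all nonzero. Since $m\le n-1$, each row of $X$ is a linear combination of the other rows. The left kernel of $X$ therefore lies in no coordinate hyperplane. A real vector space is not a finite union of proper subspaces, so this kernel contains a vector $\nu$ with no zero entry.

Write $\pi=\pi_{n-m}$ and $X'=\operatorname{diag}(\nu_i/\pi_i)X$. By scaling invariance, $X'\in\Omega_m$. Also

$$\pi^\top X'=\nu^\top X=0 .$$

By (1), $X'=\Lambda_{n-m}V$ for some $V$. Then $[\mathbf 1\ V]\in\Omega_{m+1}$, which completes the induction.

Thus the protocol fails on the fixed sequence only for a null set of keys. There are countably many choices of $B$ and of the first $(n-1)B$ graphs. Almost every key therefore works for all of them at once. This proves Theorem 1. ∎

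The same proof works for any fixed sequence of compatible row-stochastic matrices in the sense of [1]. It needs no lower bound on their positive entries.

## 3. Proof of Theorem 2

The degrees of the polynomials $\varphi_m$ grow too fast to give a useful bound over a small field. We prove a stronger fact instead: a uniformly random header matrix remains almost uniformly random after elimination.

### 3.1 The protocol

For a matrix $X$ and a set $P$ of nodes, let $X_P$ denote the submatrix of rows indexed by $P$. We write $\operatorname{adj}$ for the adjugate, with the adjugate of a $1\times1$ matrix equal to $1$.

**Protocol 2.** Choose a uniformly random key and form the initial packets. While the header length $m$ exceeds 1, put $b=\min(k,m-1)$ and run one window as follows.

Every node broadcasts its packet throughout the window. Let $S$ have the packets $s_j$ as rows. Let $u_j$ consist of the first $b$ header entries of $s_j$, and let $U$ have rows $u_j$.

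Let $N_i$ be the set of nodes that $i$ hears during the window, including itself. Let $P_i\subseteq N_i$ consist of $i$ and the first $b-1$ other nodes it hears. Messages within a round are read in an order fixed in advance, so $P_i$ does not depend on any random choice. Node $i$ draws independent uniform field elements $a_{ij}$ and computes

$$s_i'=\sum_{j\in N_i\setminus P_i}a_{ij}\Big(\det(U_{P_i})\,s_j-u_j\operatorname{adj}(U_{P_i})\,S_{P_i}\Big).\tag{2}$$

If it hears fewer than $b$ other nodes, it sets $s_i'=0$. The first $b$ entries of $s_i'$ vanish, because $\operatorname{adj}(U_{P_i})U_{P_i}=\det(U_{P_i})I$. The node deletes these entries and keeps the rest as its new packet.

At the end, node $i$ holds $(\alpha_i,z_i)$. It outputs $z_i/\alpha_i$ if $\alpha_i\ne0$, and reports failure otherwise. Over $\mathbb R$, the entries of $H$ and the $a_{ij}$ are independent standard Gaussians.

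The protocol takes $R$ rounds. By Lemma 5, its outputs are correct on every graph sequence. To evaluate (2), a node stores the $b$ packets indexed by $P_i$, a $b\times b$ matrix, a running sum, and an $n$-bit list of senders already counted. This is $O(k(d+n))$ words. It remains to bound the probability of failure.

### 3.2 One window

Fix a window whose union graph is strongly $b$-connected. Let $O_j$ be the set of nodes that hear $j$, including $j$. Connectivity gives $|N_i|\ge b+1$ and $|O_j|\ge b+1$.

Equation (2) has the form $S'=MS$, where $M=M(U,a)$ is an $n\times n$ matrix with these properties:

- $M_{ij}=0$ unless $j\in N_i$;
- $MU=0$;
- $M_{ij}=a_{ij}\det U_{P_i}$ for $j\in N_i\setminus P_i$;
- each entry of $M$ is a polynomial of degree at most $b+1$ in $(U,a)$.

**Lemma 6.** Over any field $\mathbb F$, and for every set $J$ of $b$ nodes, the principal minor $\det M_{J^c,J^c}$ is a nonzero polynomial in $(U,a)$.

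*Proof.* It suffices to find a point over an extension field at which the minor is nonzero.

Let $W$ be the $n\times n$ matrix with an indeterminate $w_{ij}$ in each position with $i\notin J$ and $j\in N_i\setminus\{i\}$, and with zeros elsewhere. The matrix $I-W$ is invertible over $\mathbb F(w)$, since its determinant is 1 at $w=0$. Let $U$ consist of the columns of $(I-W)^{-1}$ indexed by $J$. For $i\notin J$, row $i$ of $I-W$ then annihilates $U$.

We claim that $\det U_P\ne0$ for every set $P$ of $b$ nodes. Deleting fewer than $b$ nodes leaves a node of $J$, a node of $P$ and a path between them. By Menger's theorem, there are $b$ vertex-disjoint directed paths from $J$ to $P$, possibly of length zero. Every node of $J$ starts one of these paths, so no path enters $J$.

Specialize $w_{ij}$ to 1 if $j\to i$ is an edge of one of the paths, and to 0 otherwise. Then $W$ is nilpotent and $(I-W)^{-1}=\sum_{r\ge0} W^r$. For $j\in J$, the $(v,j)$ entry of this matrix is 1 if $v$ lies on the path starting at $j$, and 0 otherwise. So $U_P$ specializes to a permutation matrix, which proves the claim.

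Return to $\mathbb F(w)$. For $i\notin J$ and $j\in N_i\setminus P_i$, set $a_{ij}=(I-W)_{ij}/\det U_{P_i}$. Set the remaining $a_{ij}$ to zero. For $i\notin J$, the $i$-th rows of $M$ and $I-W$ agree outside $P_i$, and both annihilate $U$. Since $U_{P_i}$ is invertible, the two rows are equal. Hence

$$\det M_{J^c,J^c}=\det(I-W)_{J^c,J^c}.$$

The right side equals 1 at $w=0$, so it is nonzero. ∎

**Lemma 7 (elimination preserves uniformity).** Let $1\le r\le n-b$. Let $U\in\mathbb F_p^{n\times b}$, $V\in\mathbb F_p^{n\times r}$ and $a$ be independent and uniform. Then $M(U,a)V$ is within total variation distance $2n^2b/p$ of the uniform distribution on $\mathbb F_p^{n\times r}$.

*Proof.* **Step 1: a good event.** For each node $j$, fix a set $J_j\subseteq O_j$ of size $b$. Let $\mathcal E$ be the event that all determinants $\det U_{P_i}$ and all minors $\det M_{J_j^c,J_j^c}$ are nonzero. By Lemma 6, their product is a nonzero polynomial. Its degree is at most

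$$nb+n(n-b)(b+1)\le nb+2nb(n-1)\le 2n^2b-2 .$$

The Schwartz–Zippel lemma gives

$$\Pr(\mathcal E^c)\le(2n^2b-2)/p.\tag{3}$$

On $\mathcal E$, the matrix $U$ has rank $b$, $MU=0$, and $M$ has a nonzero minor of order $n-b$. So $M$ has rank exactly $n-b$, and the columns of $U$ form a basis of its right kernel.

Also on $\mathcal E$, a left null vector of $M$ that vanishes on $J_j$ must be zero. Consequently, if the rows of $\Pi\in\mathbb F_p^{b\times n}$ form a basis of the left kernel, then the columns of $\Pi$ indexed by $O_j$ have rank $b$, for every $j$.

**Step 2: no left kernel is too likely.** For a fixed $\Pi\in\mathbb F_p^{b\times n}$, let $\mathcal E_\Pi$ be the event that $\mathcal E$ holds and the rows of $\Pi$ form a basis of the left kernel of $M$. Write $g=|\mathrm{GL}_b(\mathbb F_p)|$ and

$$e=\sum_i|N_i|=\sum_j|O_j| .$$

We claim that

$$\Pr(\mathcal E_\Pi)\le g\,p^{-nb}.\tag{4}$$

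We may assume that $\mathcal E_\Pi$ is nonempty. Column $j$ of $M$ is supported on $O_j$ and is annihilated by $\Pi$. By Step 1, these are $b$ independent linear conditions on that column. Hence at most $\prod_jp^{|O_j|-b}=p^{e-nb}$ matrices $M$ occur in $\mathcal E_\Pi$.

For each such $M$, there are at most $g$ choices of $U$, because $U$ is an ordered basis of $\ker M$. The pair $(M,U)$ determines $a$, through $a_{ij}=M_{ij}/\det U_{P_i}$. So $\mathcal E_\Pi$ contains at most $g\,p^{e-nb}$ pairs $(U,a)$. The total number of pairs is $p^{nb}p^{e-nb}=p^e$. This proves (4).

**Step 3: the distribution of $MV$.** Fix $X\in\mathbb F_p^{n\times r}$ of rank $r$. Let $\mathcal C_X$ be the event that $\mathcal E$ holds and all columns of $X$ lie in $\operatorname{im}M$.

On $\mathcal C_X$, each of the $g$ ordered bases $\Pi$ of the left kernel satisfies $\Pi X=0$. There are $p^{b(n-r)}$ matrices $\Pi$ with $\Pi X=0$. By (4),

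$$g\Pr(\mathcal C_X)=\sum_{\Pi:\ \Pi X=0}\Pr(\mathcal E_\Pi)\le p^{b(n-r)}\,g\,p^{-nb}=g\,p^{-br}.$$

Given $(U,a)\in\mathcal E$, the $r$ columns of $MV$ are independent and uniform in $\operatorname{im}M$, which has dimension $n-b$. Therefore

$$\Pr(\mathcal E,\ MV=X)=p^{-(n-b)r}\Pr(\mathcal C_X)\le p^{-nr}.\tag{5}$$

Again given $(U,a)\in\mathcal E$, these columns are linearly dependent with probability at most

$$\sum_{s=0}^{r-1}p^{s-(n-b)}\le\frac1{p-1}\le\frac2p.\tag{6}$$

Define $\lambda(X)=\Pr(\mathcal E,\ MV=X)$ if $X$ has rank $r$, and $\lambda(X)=0$ otherwise. The measure $\lambda$ lies below the law of $MV$. By (5), it also lies below the uniform law. By (3) and (6), its total mass is at least $1-2n^2b/p$. The two laws are therefore within distance $2n^2b/p$. ∎

### 3.3 All windows

Suppose first that the initial header matrix is uniform on $\mathbb F_p^{n\times n}$. Each window maps the header matrix $[U\ V]$ to $M(U,a)V$, using fresh coefficients $a$. Applying the same random map to two distributions cannot increase their total variation distance. The block sizes $b$ sum to $n-1$. By Lemma 7, the final vector $(\alpha_1,\dots,\alpha_n)$ is thus within distance $2n^2(n-1)/p$ of uniform. A uniform vector has a zero entry with probability at most $n/p$.

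A uniform matrix is singular with probability at most $2/p$, as in (6). Given that it is invertible, the last row of its inverse is a uniform nonzero vector. So a uniform matrix fails to be a key with probability at most $(n+2)/p$. This also bounds the distance between a uniform matrix and a uniform key.

The failure probability of Protocol 2 is therefore at most

$$\frac{2n^2(n-1)+n+(n+2)}{p}\le\frac{2n^3}{p}.$$

For the real case, note that (2) involves no division. Each $\alpha_i$ is a polynomial with integer coefficients in $H$ and the $a_{ij}$, and it is the same polynomial over every field. We have shown that it is nonzero modulo any prime $p>2n^3$. It is therefore a nonzero polynomial, and it is almost surely nonzero at a Gaussian point. This proves Theorem 2. ∎

### 3.4 Using the protocol

**Reusing the key.** Success does not depend on the payloads. By a union bound, $K$ calls at prescribed times with the same key all succeed with probability at least $1-2n^3K/p$. The inputs may be chosen adaptively.

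**Generating the key.** No dealer or shared randomness is needed. Each node draws its own row of $H$ uniformly. The nodes then run Protocol 2 once, with the $i$-th unit vector of length $n$ as the payload $z_i$. In the proof of Lemma 5 we now have $Y=H^{-1}$, so every node obtains $(c_1,\dots,c_n)$. This costs $R$ rounds, once. The bound $2n^3/p$ already includes the event that $H$ is not a key.

**Unknown $B$.** Run Protocol 2 successively with window lengths $1,2,4,\dots$. Each node keeps its first output and continues to take part. Outputs are never wrong, and Theorem 2 applies to the first window length that is at least $B$. So every node has the sum by round $4R$, with the probability stated in Theorem 2.

## 4. Optimization: upper bounds

Use Protocol 1 if $k=1$, and Protocol 2 over $\mathbb R$ otherwise. If all nodes hold the same point $x$, they all obtain $\nabla f(x)$ exactly in $R$ rounds. They can therefore run identical copies of a centralized first-order method started at $0$. Payloads and iterates are linear combinations of gradients, so the resulting algorithms are zero-respecting.

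By $L$-smoothness, every vector $v$ satisfies

$$f(x-v/L)\le f(x)-\frac{\|\nabla f(x)\|^2}{2L}+\frac{\|v-\nabla f(x)\|^2}{2L}.\tag{7}$$

**(a)** Take $v=\nabla f(x)$, and stop when $\|v\|^2\le\varepsilon$. By (7), this takes at most $1+2L\Delta/\varepsilon$ summations.

**(b)** In each iteration, every node spends $\beta=\max\{1,\lceil2\sigma^2/(n\varepsilon)\rceil\}$ rounds drawing samples. The nodes then compute the mean $v$ of all $n\beta$ samples and move to $x-v/L$. The error satisfies $\mathbb E\|v-\nabla f(x)\|^2\le\varepsilon/2$.

Sum (7) over $K=\lceil4L\Delta/\varepsilon\rceil$ iterations. A uniformly chosen iterate then satisfies

$$\mathbb E\|\nabla f(x)\|^2\le 2L\Delta/K+\varepsilon/2\le\varepsilon .$$

Node 1 draws its index in advance and shares it by one summation. The total is $K(\beta+R)+R$ rounds, which has the claimed order.

**(c)** After $K$ gradient evaluations from a point $x_0$, Nesterov's method [26] has objective error $O(L\|x_0-x^*\|^2/K^2)$. So $O(\sqrt{LD^2/\varepsilon})$ summations suffice.

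**(d)** By the same bound and strong convexity, $O(\sqrt\kappa)$ steps halve $\|x-x^*\|^2$. Restart $\lceil\log_2(1/\varepsilon)\rceil$ times. ∎

For the problem studied in [1], the optimal round count is also attained with short words.

**Corollary 8.** In case (a), with $\varepsilon\le L\Delta$, the goal can be reached with probability at least $1-\delta$ in $O(RL\Delta/\varepsilon)$ rounds, using messages of $O\big((d+n)\log\frac{ndL\Delta}{\varepsilon\delta}\big)$ bits.

*Proof.* Put $\theta=\frac12\sqrt{\varepsilon/d}$. Node $i$ rounds $\nabla f_i(x)/\theta$ to a nearest integer vector $y_i$. Then $v=\frac\theta n\sum_iy_i$ satisfies $\|v-\nabla f(x)\|\le\sqrt\varepsilon/4$.

If $\|v\|\le3\sqrt\varepsilon/4$, stop, since then $\|\nabla f(x)\|^2\le\varepsilon$. Otherwise $\|\nabla f(x)\|>\sqrt\varepsilon/2$, and by (7) the step to $x-v/L$ decreases $f$ by at least $3\varepsilon/(32L)$. So there are at most $K=1+11L\Delta/\varepsilon$ summations.

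Since $f$ never increases, $\|\nabla f(x)\|^2\le2L\Delta$ throughout. The entries of $\sum_iy_i$ are therefore bounded in absolute value by $C=n(\sqrt{8dL\Delta/\varepsilon}+1)$. Run Protocol 2 modulo the least prime $p>\max\{2C,\,2n^3K/\delta\}$. The residues determine the integer sums, and all calls succeed with probability at least $1-\delta$. ∎

## 5. Lower bounds

### 5.1 The network, and proof of Proposition 3

Label the nodes by $\mathbb Z/n\mathbb Z$. In rounds divisible by $B$, called *active* rounds, node $i$ is heard by $i,i+1,\dots,i+k$. In all other rounds there are only self-loops.

After fewer than $k$ nodes are deleted from the active graph, each survivor still has an edge to the next survivor in cyclic order. So the sequence belongs to $\mathcal G(n,B,k)$.

Information from node $0$ needs $\lceil(n-1)/k\rceil$ active rounds to reach node $n-1$. Before round $R$, the state of node $n-1$ is therefore independent of the input of node $0$. This proves Proposition 3. ∎

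### 5.2 Splitting a chain

Write $x(j)$ for the $j$-th coordinate of $x\in\mathbb R^d$. A *chain* is a sum $F=\sum_{j=1}^{d+1}\psi_j$ with the following properties.

- $\psi_1$ depends only on $x(1)$, and $\psi_{d+1}$ only on $x(d)$.
- For $2\le j\le d$, the term $\psi_j$ depends only on $x(j-1)$ and $x(j)$.
- $\nabla\psi_j(0)=0$ for $j\ge2$.

Let $F_1$ and $F_2$ be the sums of the odd-indexed and even-indexed terms. Put $n'=\lceil n/4\rceil$, and define two groups of nodes,

$$I_1=\{0,\dots,n'-1\},\qquad I_2=\lfloor n/2\rfloor+I_1 .$$

Given $\mu\ge0$, assign $f_i=\frac\mu2\|x\|^2+\frac n{n'}F_s$ to the nodes of $I_s$, and $f_i=\frac\mu2\|x\|^2$ to all other nodes. Then $f=\frac\mu2\|x\|^2+F$. Since $n/n'\le4$, every $f_i$ is $L$-smooth if $F_1$ and $F_2$ are $(L-\mu)/4$-smooth.

**Lemma 9.** On the network above, after $T$ rounds of a zero-respecting algorithm, every available coordinate has index at most $1+4T/R$.

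*Proof.* The forward cyclic distance from either group to the other is at least $\lfloor n/2\rfloor-n'+1\ge(n-1)/4$. Crossing it takes at least $\lceil(n-1)/(4k)\rceil\ge R/(4B)$ active rounds.

At a point supported on the first $j-1$ coordinates, every local gradient is supported on the first $j$ coordinates. Its $j$-th coordinate can be nonzero only at a node that holds $\psi_j$.

Consider the first moment at which an index larger than $j$ becomes available anywhere. This happens at a holder of $\psi_{j+1}$ to which $j$ is already available. Before that moment, coordinate $j$ can originate only at holders of $\psi_j$, which form the other group. So a full crossing takes place between the first appearance of $j$ and the first appearance of $j+1$. There are at most $T/B$ active rounds, and the bound follows. ∎

### 5.3 The lower bounds in Theorem 4

**(a)** We use the following result of Carmon, Duchi, Hinder and Sidford [27, Lemmas 1–3]. For every $d$, there is a chain $\bar F$ on $\mathbb R^d$ such that:

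- the Hessians of its terms are bounded in norm by an absolute constant $\ell$;
- $\bar F(0)-\inf\bar F\le12d$;
- $\|\nabla\bar F(x)\|>1$ whenever $x(d)=0$.

Terms of equal parity use disjoint variables, so $\bar F_1$ and $\bar F_2$ are $\ell$-smooth. Take $\mu=0$ and

$$F(x)=\frac{L\rho^2}{4\ell}\bar F(x/\rho),\qquad \rho=\frac{4\ell\sqrt\varepsilon}{L},\qquad d=\Big\lfloor\frac{L\Delta}{48\ell\varepsilon}\Big\rfloor .$$

Then each $f_i$ is $L$-smooth and $f(0)-\inf f\le\Delta$. Moreover, $\|\nabla f(x)\|^2>\varepsilon$ whenever $x(d)=0$. Lemma 9 forces $T\ge R(d-1)/4=\Omega(RL\Delta/\varepsilon)$.

**(b)** Exact gradients are an admissible stochastic oracle, so the bound from (a) applies.

For the other term, we use [28, Theorem 1]. For $\varepsilon$ below a constant times $L\Delta$, it provides an $L$-smooth function with initial gap at most $\Delta$, and an unbiased oracle with variance at most $\sigma^2$, on which every zero-respecting algorithm needs $\Omega(L\Delta\sigma^2/\varepsilon^2)$ samples to reach $\mathbb E\|\nabla f\|\le\sqrt\varepsilon$.

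Give this function and oracle to every node. A run of $T$ rounds is a sequential zero-respecting algorithm with $nT$ samples. Hence $T=\Omega(L\Delta\sigma^2/(n\varepsilon^2))$. The larger of the two lower bounds is at least half their sum.

**(c)** Take $\mu=0$, $d=\lfloor\sqrt{LD^2/(32\varepsilon)}\rfloor$ and

$$F(x)=\frac L{16}\sum_{j=1}^d\big(x(j-1)-x(j)\big)^2,\qquad x(0):=D/\sqrt d .$$

Both $F_1$ and $F_2$ are convex and $L/4$-smooth. The minimum is $0$, attained at a point of norm $D$. If $x(d)=0$, the Cauchy–Schwarz inequality gives $F(x)\ge LD^2/(16d^2)>\varepsilon$. Lemma 9 again forces $T\ge R(d-1)/4$.

**(d)** Suppose that an algorithm always succeeds in $T$ rounds. Put $s=\lfloor1+4T/R\rfloor$ and $d=2s$. Let $q\in(0,1)$ solve $(1-q)^2/q=8/(\kappa-1)$, and take

$$F(x)=\frac{L-\mu}{16}\Big[\sum_{j=1}^d\big(x(j-1)-x(j)\big)^2+(1-q)\,x(d)^2\Big],\qquad x(0):=1 .$$

Both $F_1$ and $F_2$ are convex and $(L-\mu)/4$-smooth. Substitution into $\nabla f=0$ shows that $x^*(j)=q^j$. By Lemma 9, the output $x$ is supported on the first $s$ coordinates, so

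$$\varepsilon\ge\frac{\|x-x^*\|^2}{\|x^*\|^2}\ge\frac{q^{2s}}{1+q^{2s}}\ge\frac{q^{2s}}2 .$$

Also $\ln(1/q)\le q^{-1/2}-q^{1/2}=\sqrt{8/(\kappa-1)}$. Hence

$$s\ge\sqrt{\frac{\kappa-1}{32}}\,\ln\frac1{2\varepsilon}.$$

For $\kappa\ge2$ and small $\varepsilon$, this gives $T=\Omega(R\sqrt\kappa\log(1/\varepsilon))$. Theorem 4 is proved. ∎

## 6. Scope and open questions

Theorem 1 assumes exact real arithmetic, and we make no claim about its stability in floating point. Theorem 2 is the finite-precision statement. It assumes that the graph sequence does not depend on the protocol's random choices, whereas Theorem 1 holds for all sequences at once.

Optimality is in the worst case over $\mathcal G(n,B,k)$. Particular networks, such as bounded-degree expanders, can admit faster methods.

The authors of [1] ask for a single-loop method, because their inner loop must grow with the accuracy. Our inner loop has the fixed length $R$. By Theorem 4, no zero-respecting method, single-loop or otherwise, improves our worst-case round count by more than a constant factor.

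We do not know whether the $n$ header entries can be reduced to polylogarithmically many while keeping exactness and linear time.
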